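# On the ground state multiplicity of the spinless Pauli–Fierz Hamiltonian at a fixed total momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H(P)$ be the Pauli–Fierz Hamiltonian of a spinless electron with total momentum $P$, in units where the bare mass and the speed of light equal $1$. It has at most one ground state for $P=0$, and for $|P|<1$ at weak coupling. We show that uniqueness fails at every $|P|>1$: for each $N\ge2$ there is an arbitrarily small smooth form factor for which the ground state has multiplicity exactly $N$. Hence no Perron–Frobenius theorem covers all momenta and all admissible form factors. Our form factors are even but not rotation invariant.

**Mathematics Subject Classification (2020).** Primary: 81V10, 81Q10; Secondary: 47A55, 47D08.

**Keywords.** Pauli–Fierz model; Ground state degeneracy; Cherenkov threshold; Positivity improving semigroups.

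## 1 Introduction

Fröhlich [7, 8] discovered that the Nelson model has a positivity structure in the Fock representation which is present at every total momentum. As a consequence, its dressed one-particle state is unique whenever it exists, whatever the coupling. This paper asks whether the same is true of a spinless electron in nonrelativistic quantum electrodynamics.

Let $\mathfrak F$ be the bosonic Fock space over $L^2(\mathbb R^3\times\{1,2\})$, with vacuum $\Omega$ and number operator $\mathcal N$. The Pauli–Fierz Hamiltonian at total momentum $P\in\mathbb R^3$ is
$$H(P)=\tfrac12(P-P_{\rm f}-A)^2+H_{\rm f},\qquad P_{\rm f}=d\Gamma(k),\quad H_{\rm f}=d\Gamma(\omega),\tag{1.1}$$
where $\omega(k)=\sqrt{k^2+m^2}$, $m\ge0$, and
$$A=\sum_{\lambda=1,2}\int dk\,f(k)\,e(k,\lambda)\big(a(k,\lambda)+a(k,\lambda)^*\big),\qquad f=\frac{\hat\varphi}{\sqrt{2\omega}}.\tag{1.2}$$
The polarization vectors $e(k,\lambda)$ are real, orthonormal and orthogonal to $k$. The charge is absorbed into the form factor $\hat\varphi$.

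As in [9], we call $\hat\varphi$ *admissible* if it is real and even and $\sqrt\omega\,\hat\varphi,\ \hat\varphi/\omega\in L^2$. Then $H(P)$ is self-adjoint on $\mathrm{dom}(P_{\rm f}^2)\cap\mathrm{dom}(H_{\rm f})$ [9, 12]. We write $E(P)=\inf\mathrm{spec}\,H(P)$ and measure the coupling by
$$\|f\|_*^2=\int dk\,f^2\,(\omega^2+\omega^{-2}).$$

Two uniqueness results are known.

**Theorem 1.1.** *Let $\hat\varphi$ be admissible.*

(i) (Hiroshima [9]) *For $m=0$ and any coupling, $\dim\ker(H(0)-E(0))\le1$.*

(ii) (Hiroshima–Spohn [10]) *For each $|P|<1$ there is an $\varepsilon>0$ such that $\dim\ker(H(P)-E(P))\le1$ whenever $\|f\|_*<\varepsilon$.*

The setting of [10] is $m>0$ with $\hat\varphi$ rotation invariant. Appendix A shows that the same argument gives (ii) as stated.

**Definition 1.2.** A convex cone $\mathfrak P\subset\mathfrak F$ is *self-dual* if $\mathfrak P=\{x:\langle x|y\rangle\ge0\ \forall y\in\mathfrak P\}$. A bounded operator $T$ *improves positivity* with respect to $\mathfrak P$ if $\langle x|Ty\rangle>0$ for all nonzero $x,y\in\mathfrak P$. ◇

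We prove the following.

**Theorem 1.3.** *Let $|P|>1$, $N\ge2$ and $\varepsilon>0$. There is an $m_0>0$ with the following property. For every $m\in[0,m_0]$ there is an even, nonnegative $\hat\varphi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ with $\|f\|_*<\varepsilon$ such that $E(P)$ is an eigenvalue of $H(P)$ of multiplicity exactly $N$.*

*If $m>0$, this eigenvalue is isolated, and $\hat\varphi$ can instead be chosen to be an everywhere positive Schwartz function.*

If a semigroup improves positivity with respect to a self-dual cone, any ground state of its generator is simple (Faris [6]). We therefore obtain:

**Corollary 1.4.** *For these form factors, there is no self-dual cone and no $t>0$ for which $e^{-tH(P)}$ improves positivity.*

**Remark 1.5.** (i) The range $|P|<1$ in Theorem 1.1 (ii) is thus optimal, apart from the endpoint.

(ii) Our form factors depend on $P$ and are concentrated near the line $\mathbb RP$. We do not decide uniqueness for rotation invariant form factors, for $|P|=1$, or for $0<|P|<1$ at strong coupling. ◇

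Hiroshima and Spohn [10, Section 3.1] observed that the pull-through argument, which needs weak coupling, seemed to be the only route to uniqueness for (1.1). Hiroshima [9] set out to remove the restriction on the coupling for admissible form factors. He succeeded at $P=0$ by finding a suitable cone in a Schrödinger representation. For $P\ne0$ his functional integral contains an oscillating factor. The same factor occurs in the Nelson model, where Fröhlich's cone avoids it. Corollary 1.4 shows that in the Pauli–Fierz model no change of cone can do so.

The value $|P|=1$ is the Cherenkov threshold. Above it, for a weakly coupled scalar model with fixed form factor, De Roeck, Fröhlich and Pizzo [4] exclude mass shells outside a thin neighborhood of the surface $E=|P|-\frac12$. Our eigenvalues lie close to this surface. Their eigenvectors describe photons bound to an electron that moves at almost the speed of light.

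The proof has four steps.

1. We study an effective Hamiltonian for photons travelling along with such an electron. It consists of a Nelson-type Hamiltonian, in which every amplitude has the sign required by Fröhlich's cone, and a quadratic term coming from $A^2$. The quadratic term can reverse the sign of a photon splitting amplitude. We use this to cancel all matrix elements between $N$ two-photon states.
2. Using four photon modes, we construct a weakly dressed electron that reaches the speed of light at a momentum just below $P$.
3. We add soft modes and recover the effective Hamiltonian in a scaling limit.
4. We spread each mode over a small ball.

The degeneracy survives the limits because it is detected by a Brouwer degree. This way of preserving multiplicities comes from Colin de Verdière [1, 2], building on an idea of Arnold. For large ground state multiplicities of magnetic Schrödinger operators, see Erdős [5]. The auxiliary photons in the first step play the role of the mediators in perturbative gadgets [13].

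Section 2 formulates the stable notion of degeneracy, and Section 3 collects facts about photon systems. Theorem 1.3 is proved in Section 4.

## 2 Stable degeneracy

All operators below commute with complex conjugation of Fock space wave functions. We therefore work in the corresponding real Hilbert spaces, which does not change multiplicities.

Fix $N\ge2$ and put $d=N(N+1)/2-1$.

**Definition 2.1.** Let $O\subset\mathbb R^d$ be bounded and open. Let $H(\tau)$, $\tau\in\overline O$, be self-adjoint, uniformly bounded below and norm resolvent continuous. We call this family an *$N$-crossing* if the following hold.

(a) For each $\tau$, the spectrum begins with $N$ eigenvalues $\lambda_1\le\dots\le\lambda_N$, counted with multiplicity, at positive distance from the rest of the spectrum.

(b) Their spectral subspace has a continuous orthonormal basis $\psi_i(\tau)$ such that the map $F:\overline O\to\mathbb R^d$ with components
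$$\langle\psi_i|H\psi_j\rangle\quad(i<j),\qquad\langle\psi_i|H\psi_i\rangle-\langle\psi_1|H\psi_1\rangle\quad(i\ge2)$$
has no zero on $\partial O$, and $\deg(F,O,0)\ne0$. ◇

Adding a constant to $H(\tau)$, or multiplying it by a positive constant, preserves this property.

**Lemma 2.2.** *Let $H(\tau)$ be an $N$-crossing.*

(i) *For some $\tau\in O$, the lowest eigenvalue has multiplicity exactly $N$.*

(ii) *By shrinking $O$, one can make $\sup_\tau(\lambda_N-\lambda_1)$ arbitrarily small and still have an $N$-crossing.*

(iii) *Let $J$ be an isometry into another Hilbert space, and let $H_n(\tau)$ be norm resolvent continuous self-adjoint families there. Suppose that $H+C\ge1$, $H_n+C\ge1$ and*
$$\sup_\tau\|(H_n(\tau)+C)^{-1}-J(H(\tau)+C)^{-1}J^*\|\to0 .$$
*Then $H_n$ is an $N$-crossing for large $n$.*

*Proof.* (i) The map $F$ has a zero, and there the matrix $\langle\psi_i|H\psi_j\rangle$ is scalar.

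(ii) Replace $O$ by $\{\tau\in O:|F(\tau)|<\eta\}$ with $\eta$ small, and use excision.

(iii) The gap in (a) is uniform by compactness. Hence the Riesz projections for the $N$ largest eigenvalues of the resolvents converge uniformly. Projecting the vectors $J\psi_i$ and orthonormalizing gives continuous bases for which $F_n\to F$ uniformly. The degrees agree for large $n$. □

## 3 Photon systems

### 3.1 Basic definitions

Formulas (1.1) and (1.2) make sense when $\mathbb R^3$ is replaced by a measure space carrying a momentum function $k$, an energy $\omega\ge|k|$ and a real function $f$. We call such data a *photon system*.

Different polarization vectors give unitarily equivalent Hamiltonians. With $\mathbf n_1,\mathbf n_2,\mathbf n_3$ the standard basis, we take, for $k_3\ne0$,
$$e(k,1)=\mathrm{sgn}(k_3)\frac{\mathbf n_2\times k}{|\mathbf n_2\times k|},\qquad e(k,2)=\mathrm{sgn}(k_3)\frac k{|k|}\times e(k,1).$$
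If $k$ is a multiple of $(\sin\theta,0,\cos\theta)$ with $|\theta|<\pi/2$, these vectors are $(\cos\theta,0,-\sin\theta)$ and $\mathbf n_2$.

Let $H_0(P)$ be (1.1) with $f=0$. The standard bounds on creation and annihilation operators give
$$\|(H(P)-H_0(P))\psi\|\le C\|f\|_*\|(H_0(P)+1)\psi\|\qquad(\|f\|_*\le1),\tag{3.1}$$
with a universal constant $C$; see [10]. In Sections 3 and 4, $\|f\|_*$ is always so small that $C\|f\|_*\le\frac12$. Since $H_0(P)\ge|P|-\frac12$, it follows that
$$\|H_{\rm f}(H(P)+1)^{-1}\|\le2,\qquad E(P)\ge\tfrac12|P|-1.\tag{3.2}$$

**Lemma 3.1.** *On a fixed measure space, and as long as $\omega$ is bounded below by a fixed positive constant, $(H(P)+1)^{-1}$ is jointly norm continuous in $P$, in $k$ and $\omega$ with respect to uniform convergence, and in $fe$ with respect to the $L^2$ norm.*

*Proof.* Put $\Pi=P-P_{\rm f}-A$, and use primes for a second set of data. For $\psi\in\mathrm{dom}\,H$ and $\psi'\in\mathrm{dom}\,H'$,
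$$\langle H\psi|\psi'\rangle-\langle\psi|H'\psi'\rangle=\tfrac12\langle\Pi\psi|(\Pi-\Pi')\psi'\rangle+\tfrac12\langle(\Pi-\Pi')\psi|\Pi'\psi'\rangle+\langle\psi|d\Gamma(\omega-\omega')\psi'\rangle.$$
The operators $\Pi-\Pi'$ and $d\Gamma(\omega-\omega')$ are small relative to $\mathcal N+1$. Moreover $\Pi(H+1)^{-1}$ is bounded, and so is $\mathcal N(H+1)^{-1}$ by (3.2). The same holds with primes. □

### 3.2 The binding condition

**Definition 3.2.** A family of photon systems, indexed by $\tau$, *binds at $P$* if there is a $c\in(0,1]$ such that
$$E(P-q)+|q|-E(P)\ge c\min(|q|,1)\quad\text{for all }q\in\mathbb R^3\text{ and all }\tau.\qquad\Diamond$$

Binding implies
$$E(P-q)+Z-E(P)\ge c\min(Z,1)\qquad\text{whenever }Z\ge|q|.\tag{3.3}$$

**Lemma 3.3.** *A family binds at $P$ if and only if, for some $q_0>0$,*
$$I(q_0):=\inf_{\tau,\ |q|\ge q_0}\{E(P-q)+|q|-E(P)\}>q_0^2/2 .$$

*Proof.* For necessity, take $q_0=c$. For sufficiency, note that $E(P-q)-E(P)-q^2/2$ is an infimum of affine functions of $q$. It is therefore concave, and it vanishes at $0$. Hence
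$$E(P-q)+|q|-E(P)\ge\frac{|q|}{q_0}\Big(I(q_0)-\frac{q_0^2}2\Big)\qquad(|q|\le q_0).\qquad\Box\tag{3.4}$$

### 3.3 Finitely many modes

A *mode system* is a photon system on a finite set with counting measure, such that $\omega=|k|$, $k_3\neq0$, and the modes come in pairs $\pm k$ with equal weights $f>0$. Its Hamiltonian has compact resolvent. We set
$$L(\xi)=H(\mathbf n_3+\xi)-\xi_3-\tfrac12=\tfrac12(\xi-P_{\rm f}-A)^2-A_3+d\Gamma(|k|-k_3)\tag{3.5}$$
and $\ell(\xi)=\inf\mathrm{spec}\,L(\xi)$. At a critical point of $\ell$, the dressed electron has velocity $\mathbf n_3$. For $P=\mathbf n_3+\xi$,
$$E(P-q)+|q|-E(P)=\ell(\xi-q)+|q|-q_3-\ell(\xi).\tag{3.6}$$

**Lemma 3.4.** *Let $\xi$, the momenta and the weights depend smoothly on finitely many parameters. Then $L$, restricted to the spectral subspace of an isolated finite group of eigenvalues, is locally represented by a $C^\infty$ symmetric matrix. Its Taylor coefficients are given by the usual perturbation formulas.*

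*Proof.* We use the Combes–Thomas argument [3]. Conjugation by $e^{t\mathcal N}$ fixes $H_0$ and multiplies $a^*,a$ by $e^{t},e^{-t}$. By the bounds behind (3.1), it changes $L$ by an operator of relative size $O(t)$. So on a contour around the group, the resolvent is bounded on $e^{-t\mathcal N}\mathfrak F$ for small $t\ge0$, locally uniformly in the parameters.

All parameter derivatives of $L$ are polynomials in $a$ and $a^*$. They map $e^{-t\mathcal N}\mathfrak F$ boundedly into $e^{-t'\mathcal N}\mathfrak F$ for $t'<t$. The resolvent identity can therefore be expanded to any order on finite particle vectors. Applying the Riesz projection to suitable finite particle vectors and orthonormalizing gives the required basis. □

## 4 Proof of Theorem 1.3

After a rotation we may assume that $P=(1+z_*)\mathbf n_3$ with $z_*>0$.

### 4.1 An effective Hamiltonian with an $N$-fold ground state

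Choose $0<u_1<\dots<u_N<\frac12$ such that $1,u_1,\dots,u_N$ are rationally independent. Let $\mathcal U$ consist of the distinct positive numbers
$$u_i,\qquad v_i=1-u_i,\qquad w_{ij}=u_j-u_i\quad(i<j).$$
On the Fock space over $\mathbb C^{\mathcal U\times\{1,2\}}$, put $n_{u\lambda}=a_{u\lambda}^*a_{u\lambda}$, $\phi_{u\lambda}=a_{u\lambda}+a_{u\lambda}^*$, and
$$U=\sum_{u,\lambda}u\,n_{u\lambda},\qquad\Phi=\sum_u\frac{us_u}2\phi_{u1},\qquad\mathcal A_\lambda=\sum_u\alpha_u\phi_{u\lambda}.$$
For $\mu>0$, define
$$h(p)=\tfrac12(p-U)^2-g\Phi+g^2S,\qquad S=\tfrac12(\mathcal A_1^2+\mu\mathcal A_2^2).\tag{4.1}$$
This operator has compact resolvent, and the finite particle vectors form a core. Let $\mathcal E(p)$ be its lowest eigenvalue.

The couplings $\alpha_u>0$ and $s_u$ are as follows, with $0<\beta<1$ and $y_1=0$:

| mode $u$ | $\alpha_u^2$ | $s_u$ |
|---|---|---|
| $u_i$ | $1-\beta u_i$ | $1$ |
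| $v_i$ | $\beta u_i$ | $1+g^2y_i$ |
| $w_{ij}$ | $1-\beta w_{ij}$ | $r_{ij}$ |

The parameter $\tau=((r_{ij})_{i<j},(y_i)_{i\ge2})$ runs over the closure of the box
$$O=\{|r_{ij}|<r_0,\ |y_i|<y_0\}\subset\mathbb R^d.$$

**Proposition 4.1.** *For each $\mu>0$ there are $\beta$, $r_0<1$ and $y_0$ such that the following hold for all small $g>0$, with $p=1-g^{3/2}$.*

(i) *The family $h(p)$ is an $N$-crossing.*

(ii) *There is a $c_*>0$ such that $\mathcal E(p-t)-\mathcal E(p)\ge c_*\min(t,1)$ for all $t\ge0$ and all $\tau$.*

#### 4.1.1 Proof of Proposition 4.1 (i)

Let $\sigma_0$ be less than a quarter of the smallest spacing in $\mathrm{spec}(U)\cap[0,2]$. Let $\nu\in\mathrm{spec}(U)\cap[0,1]$ and $|\sigma|\le\sigma_0$. At $g=0$, the ground space of $h(\nu-\sigma)$ is $\ker(U-\nu)$, and it is separated by a uniform gap.

Regard the $s_u$ as independent bounded parameters for the moment. Analytic perturbation theory [11, Chapters II and VII] represents the low-lying part of $h(\nu-\sigma)$ by a symmetric matrix
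$$\frac{\sigma^2}2+\sum_{n\ge2}g^nM_n(\sigma)\tag{4.2}$$
on $\ker(U-\nu)$, analytic in all parameters. Here we use the isometry $Q_gQ_0(Q_0Q_gQ_0)^{-1/2}$, where $Q_g$ is the Riesz projection. Each $M_n$ is a linear combination of products of $\Phi$, $S$ and functions of $U$, containing $n$ field operators in total. There is no first order term because $\Phi$ changes $U$. If $G$ is the unperturbed reduced resolvent, then
$$M_2=Q_0(S-\Phi G\Phi)Q_0,\qquad M_3=Q_0(\Phi GS+SG\Phi-\Phi G\Phi G\Phi)Q_0 .$$

*Second order.* Since the elements of $\mathcal U$ are distinct, $M_2$ is diagonal in the occupation numbers. Up to a scalar,
$$M_2(\sigma)=\sum_u\Big(\alpha_u^2-\frac{s_u^2}{1-4\sigma^2/u^2}\Big)n_{u1}+\mu\sum_u\alpha_u^2n_{u2}.\tag{4.3}$$
For $\sigma=0$ and $y=0$, the table gives
$$M_2=C_0-\beta\nu-(1-\beta)\sum_in_{v_i1}+\sum_{i<j}(1-r_{ij}^2)n_{w_{ij}1}+\sum_u(\mu\alpha_u^2+\beta u)n_{u2},\tag{4.4}$$
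where the scalar $C_0$ does not depend on $\nu$. Since $v_i>\frac12$, at most one $v$-photon is present. Hence
$$M_2\ge C_0-1+\beta(1-\nu).\tag{4.5}$$
Now let $\nu=1$. By rational independence, the eigenspace of $M_2$ for $C_0-1$ is spanned by
$$\chi_i=a_{u_i1}^*a_{v_i1}^*\Omega,\qquad i=1,\dots,N.$$

*Third order.* Let $q_3=q_1+q_2$, where the $q_l\in\mathcal U$ are distinct and have couplings $s_l,\alpha_l$. Consider the process in which a single photon $q_3$ splits into the empty modes $q_1,q_2$, all with polarization $1$. Its amplitude in $M_3(0)$ receives
$$2\Big(\frac{s_1\alpha_2\alpha_3}{q_1}+\frac{\alpha_1s_2\alpha_3}{q_2}+\frac{\alpha_1\alpha_2s_3}{q_3}\Big)$$
from $\Phi GS+SG\Phi$. The six orderings in $-\Phi G\Phi G\Phi$ contribute
$$-s_1s_2s_3\frac{q_1^2+q_2^2+q_3^2}{q_1q_2q_3}=-2s_1s_2s_3\Big(\frac1{q_1}+\frac1{q_2}-\frac1{q_3}\Big).$$
Call the sum $\mathcal V(q_1,q_2,q_3)$. For positive couplings the second contribution has Fröhlich's sign, and the first has the opposite sign.

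At $\beta=0$ and $y=0$, writing $r=r_{ij}$, we find
$$\mathcal V(u_i,w_{ij},u_j)=\frac{2(1-r)}{u_i}+\frac{2(1+r)}{u_j},\qquad\mathcal V(v_j,w_{ij},v_i)=-2r\Big(\frac1{v_j}+\frac1{w_{ij}}-\frac1{v_i}\Big).\tag{4.6}$$
The product of these two numbers is negative at $r=1$ and positive at $r=-1$. Fix $\beta>0$ so small that this remains true for all $i<j$.

*Fourth order.* Put $\sigma=g^{3/2}$, and from now on evaluate the $M_n$ at $\sigma=0$, $y=0$. By (4.3), the matrix (4.2) equals a scalar plus
$$g^2\Big\{M_2+gM_3+g^2\Big(M_4-2\sum_iy_in_{v_i1}\Big)+O(g^{5/2})\Big\}.$$
The operator $M_3$ changes the parity of the photon number, so $\langle\chi_i|M_3\chi_j\rangle=0$.

For fixed $r_0<1$ and $y_0$, we apply perturbation theory once more. The $N$ lowest eigenvalues are separated from the others. In a continuous orthonormal basis they are described by a scalar plus $g^4K+O(g^{9/2})$, where
$$K_{ij}=\langle\chi_i|M_4\chi_j\rangle-\langle M_3\chi_i|(M_2-C_0+1)^{-1}M_3\chi_j\rangle-2y_i\delta_{ij}.$$

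Let $i<j$. In $\langle\chi_i|M_4\chi_j\rangle$, the four field operators must act on the four modes $u_i,v_i,u_j,v_j$. This matrix element is therefore a constant $d_{ij}$, independent of $\tau$.

The two photons of $\chi_i$ cannot merge, because $1\notin\mathcal U$. By rational independence, their only splittings are
$$u_i=u_l+w_{li}\quad(l<i),\qquad v_i=v_l+w_{il}\quad(l>i).$$
So the only occupation state common to $M_3\chi_i$ and $M_3\chi_j$ contains $u_i,w_{ij},v_j$. In this state $u_i$ and $v_j$ have polarization $1$, being the spectators from $\chi_i$ and $\chi_j$. So does $w_{ij}$, because the parity of $\sum_u n_{u2}$ is conserved. By (4.4),
$$K_{ij}=d_{ij}-\frac{\mathcal V(u_i,w_{ij},u_j)\,\mathcal V(v_j,w_{ij},v_i)}{1-r_{ij}^2}.$$
This depends only on $r_{ij}$, and it tends to $\pm\infty$ as $r_{ij}\to\pm1$.

Choose $r_0$ so that $\pm K_{ij}>0$ at $r_{ij}=\pm r_0$. Next, $K_{ii}-K_{11}+2y_i$ is a continuous function of $(r_{ij})$ alone. We can therefore choose $y_0$ so that $\mp(K_{ii}-K_{11})>0$ at $y_i=\pm y_0$.

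For small $g$, the map $F$ of Definition 2.1 has the same signs on the faces of $O$. The linear homotopy from $F$ to $(r,y)\mapsto(r,-y)$ then has no zero on $\partial O$. Thus $\deg(F,O,0)=\pm1$. □

#### 4.1.2 Proof of Proposition 4.1 (ii)

By (4.2), the function $\mathcal E(1-\sigma)-\sigma^2/2$ has Lipschitz constant at most $Cg^2$ for $|\sigma|\le\sigma_0$. As long as $p-t\ge1-\sigma_0$, this gives
$$\mathcal E(p-t)-\mathcal E(p)\ge(g^{3/2}-Cg^2)t .$$

We also have $\mathcal E(p)=g^2(C_0-1)+O(g^3)$. If $p-t=\nu-\sigma$ with $\nu<1$ and $|\sigma|\le\sigma_0$, then (4.5) yields
$$\mathcal E(p-t)-\mathcal E(p)\ge\tfrac12\sigma^2-Cg^2|\sigma|+g^2\beta(1-\nu)-Cg^3\ge cg^2 .$$

For all remaining $t\geq0$ we have $(p-t-U)^2\ge c(U+1)$. Then $\mathcal E(p-t)\ge c/4$ for small $g$. □

### 4.2 A dressed electron at the speed of light

**Proposition 4.2.** *There are a compact interval $I$, a continuous family of four-mode systems indexed by $b\in I$, and a continuous function $z$ on $I$ with $z(\min I)<z_*<z(\max I)$, such that the following hold for $\xi_b=z(b)\mathbf n_3$ and $\ell_b=\ell(\xi_b)$.*

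(i) *The eigenvalue $\ell_b$ is simple, $\nabla\ell(\xi_b)=0$, and $\mathrm{Hess}\,\ell(\xi_b)=\mathrm{diag}(\mu_1,\mu_2,\mu_3)$ with all $\mu_i>0$.*

(ii) *There are $c>0$ and $\delta\in(0,1)$, independent of $b$, such that*
$$\ell(\xi_b+\zeta)-\ell_b\ge\begin{cases}c\min(|\zeta|^2,|\zeta|)&\text{if }\zeta_3\le\delta,\\-\delta/2&\text{for all }\zeta.\end{cases}$$

*The family can be chosen with $\sup_b\|f\|_*$ arbitrarily small.*

#### 4.2.1 Proof of Proposition 4.2

Let $n$ be a large integer, $I=[z_*/(2n),\,2z_*/n]$ and $\gamma=n^{-5/4}$. Take the four momenta
$$\varsigma b(\iota\sin\theta,0,\cos\theta),\qquad\varsigma,\iota=\pm,$$
each with weight $\gamma/\sqrt2$. Then $\eta:=\gamma/b$ and $\|f\|_*$ are of order $n^{-1/4}$. We first fix $n$ and then take $\theta>0$ small.

Introduce the *bright* and *dark* modes
$$B_{\varsigma\lambda}=\frac{a_{\varsigma,+,\lambda}+a_{\varsigma,-,\lambda}}{\sqrt2},\qquad D_{\varsigma\lambda}=\frac{a_{\varsigma,+,\lambda}-a_{\varsigma,-,\lambda}}{\sqrt2}.$$
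Let $\mathcal N_\pm$ count the *forward* ($\varsigma=+$) and *backward* ($\varsigma=-$) photons. Put
$$\phi_\lambda=\sum_\varsigma(B_{\varsigma\lambda}+B_{\varsigma\lambda}^*),\qquad\phi_D=\sum_\varsigma(D_{\varsigma1}+D_{\varsigma1}^*),\qquad X=\sum_{\varsigma,\lambda}\varsigma(B_{\varsigma\lambda}^*D_{\varsigma\lambda}+D_{\varsigma\lambda}^*B_{\varsigma\lambda}).$$
Then
$$A=\gamma(\cos\theta\,\phi_1,\ \phi_2,\ -\sin\theta\,\phi_D),\qquad P_{\rm f}=b\big(\sin\theta\,X,\ 0,\ \cos\theta\,(\mathcal N_+-\mathcal N_-)\big).$$

At $\theta=0$ the dark photon numbers are conserved. Let $L^B$ be the restriction of $L$ to the dark vacuum, and let $\ell^B$ be its lowest eigenvalue. On the sector with $j$ forward and $j'$ backward dark photons,
$$L(\xi)=L^B\big(\xi-(j-j')b\,\mathbf n_3\big)+2bj'.\tag{4.7}$$

**Lemma 4.3.** *For large $n$, the function $\ell^B$ attains its minimum $\ell_{\min}\le2\gamma^2$ at a single point $\xi^B$. This point lies on the third axis, and $|\xi^B|=O(\gamma)$. There the Hessian is positive definite, and the normalized ground state $\Psi^B$ is simple, with $\|\mathcal N\Psi^B\|\le C$ uniformly in $n$. Moreover,*
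$$\ell^B(\xi)\ge\ell_{\min}+\gamma^2/2\qquad\text{for }|\xi|\ge b/4.\tag{4.8}$$

*Proof.* With $\mathcal Y=(x_1-\eta\phi_1,\,x_2-\eta\phi_2)$, we have
$$b^{-2}L^B(bx)=\tfrac12\mathcal Y^2+\tfrac12(x_3-\mathcal N_++\mathcal N_-)^2+\frac2b\,\mathcal N_-.$$

Let $|x|\le\frac14$. At $\eta=0$ the ground state is $\Omega$, with energy $x^2/2$ and gap at least $\frac14$. The operator $\mathcal N$ is relatively bounded, uniformly in $b\le1$. Hence the lowest eigenvalue is simple and equals $x^2/2+O(\eta)$ in $C^2$. It has a unique minimum in this ball, at a point $x=O(\eta)$, which lies on the axis by reflection symmetry. The trial vector $\Omega$ at $x=0$ bounds the minimum by $2\eta^2$.

Now let $|x|\ge\frac14$, and suppose that a unit vector $\psi$ has energy less than $\frac52\eta^2$. The last two terms force $x_3$ to lie within $O(\eta)$ of an integer $\nu\ge0$. They also give $\psi=\psi_0+\psi_1$, where $\psi_0$ is the component with $\mathcal N_+=\nu$, $\mathcal N_-=0$, and $\|\psi_1\|=O(\eta)$. We have
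$$\|\mathcal Y\psi_0\|^2=\big(x_1^2+x_2^2+\eta^2(2\nu+4)\big)\|\psi_0\|^2,\qquad\|\mathcal Y^2\psi_0\|\le C\big(x_1^2+x_2^2+\eta^2(\nu+1)\big).$$
Therefore
$$\|\mathcal Y\psi\|^2\ge\|\mathcal Y\psi_0\|^2-2\|\mathcal Y^2\psi_0\|\|\psi_1\|\ge(1-C\eta)\big(x_1^2+x_2^2+\eta^2(2\nu+4)\big).$$
Either $\nu\ge1$ or $x_1^2+x_2^2\ge\frac1{25}$. In both cases the energy is at least $3(1-C\eta)\eta^2$, a contradiction. This proves (4.8). □

By (4.7), at $\theta=0$ the function $\ell$ takes its minimum $\ell_{\min}$ exactly at the points $\xi^{(j)}=\xi^B+jb\,\mathbf n_3$, $j\ge0$. The eigenvectors there are $\Psi^B\otimes\chi$, where $\chi$ contains $j$ forward dark photons and no others. Let $n_1,n_2$ count their polarizations.

Expanding (3.5) gives $L=L|_{\theta=0}+\theta V_1+\theta^2V_2+\cdots$, where
$$V_1=\gamma\phi_D+\frac\gamma2\{\Pi_3,\phi_D\}-\frac b2\{\Pi_1,X\},$$
$$2V_2=b^2X^2+\gamma^2\phi_D^2+\Pi_1A_1+b(1+\Pi_3)(\mathcal N_+-\mathcal N_-).$$
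Here $\Pi=\xi-P_{\rm f}-A$ and $A$ are taken at $\theta=0$.

The operator $V_1$ changes the dark photon number, so it makes no first order contribution. By Lemma 3.4, for $\xi$ near $\xi^{(j)}$ and small $\theta$, the lowest $j+1$ eigenvalues are those of
$$\ell^B(\xi-jb\,\mathbf n_3)+\theta^2\mathcal M_j(\xi,\theta),\tag{4.9}$$
with a smooth symmetric matrix $\mathcal M_j$.

**Lemma 4.4.** *For large $n$, we have $\mathcal M_j(\xi^{(j)},0)=c_0+c_1n_1+c_2n_2$. The coefficients do not depend on $j$, and $c_1<\min(0,c_2)$.*

*Proof.* The matrix is the compression of $V_2-V_1GV_1$, where $G$ is the reduced resolvent. Terms that mix the two dark polarizations vanish, by the symmetry $B_{\varsigma2}\mapsto-B_{\varsigma2}$.

On the eigenspace, $\Pi_1=-\gamma\phi_1$, and $\Pi_3$ acts only on $\Psi^B$. We have $\langle\Psi^B|\Pi_3\Psi^B\rangle=\partial_3\ell^B(\xi^B)=0$ and $\|\Pi_3\Psi^B\|\le2\gamma$. So $V_2$ contributes a constant plus $O(b)n_1+O(b)n_2$, with coefficients independent of $j$.

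Next,
$$V_1(\Psi^B\otimes\chi)=\sum_{\varsigma,\lambda}\big(\Psi^+_{\varsigma\lambda}\otimes D_{\varsigma\lambda}^*\chi+\Psi^-_{\varsigma\lambda}\otimes D_{\varsigma\lambda}\chi\big).$$
The bright vectors do not depend on $j$, and they satisfy
$$\Psi^\pm_{\varsigma1}=\gamma\Psi^B+O(\gamma b),\qquad\Psi^\pm_{\varsigma2}=O(\gamma b).$$
The backward terms contribute a constant. The forward terms contribute
$$-\sum_\lambda\Big((n_\lambda+1)\|R_+^{1/2}\Psi^+_{+\lambda}\|^2+n_\lambda\|R_-^{1/2}\Psi^-_{+\lambda}\|^2\Big),\qquad R_\pm=\big(L^B(\xi^B\mp b\,\mathbf n_3)-\ell_{\min}\big)^{-1}.$$
By (4.8), $R_\pm\le2/\gamma^2$. Since $\langle\Psi^B|R_\pm^{-1}\Psi^B\rangle=b^2/2$, Jensen's inequality gives $\|R_\pm^{1/2}\Psi^B\|\ge\sqrt2/b$. Therefore
$$|c_2|\le Cb,\qquad c_1\le Cb-2(\sqrt2\,\eta-Cb)^2 .$$
The claim follows because $\eta^2$ has order $n^{-1/2}$, while $b$ has order $n^{-1}$. □

*Proof of Proposition 4.2.* Fix $n$ large, and consider the half-space $\xi_3\le(n+\frac12)b$. It contains $\xi^{(j)}$ exactly for $j\le n$. On this half-space, (3.2) gives $\ell(\xi)\ge\frac12|\xi|-C$, uniformly in $\theta$.

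Choose small balls around these $n+1$ points. We require that $\ell^B(\cdot-jb\,\mathbf n_3)$ have positive definite Hessian on the $j$-th ball. We also require that, on this ball and for small $\theta$, the matrix $\mathcal M_j$ stay within $\frac14\min(-c_1,c_2-c_1)$ of $\mathcal M_j(\xi^{(j)},0)$. For small $\theta>0$ we then have the following.

- In the rest of the half-space, $\ell$ exceeds $\ell_{\min}$ by a fixed amount, by Lemma 3.1.
- On the balls with $j<n$, we have $\ell\ge\ell(\xi^{(n)})+\theta^2|c_1|/2$, by (4.9) and Lemma 4.4.
- On the $n$-th ball, $\ell$ is a simple eigenvalue and equals $\ell^B(\cdot-nb\,\mathbf n_3)+O(\theta^2)$ in $C^2$.

These statements are uniform in $b\in I$. So $\ell$ has a unique minimum point $\xi_b$ in the half-space. It is nondegenerate and depends continuously on $b$. Since $\ell$ is even in $\xi_1$ and in $\xi_2$, we have $\xi_b=z(b)\mathbf n_3$, and the Hessian is diagonal. Moreover $|z(b)-nb|\le b/4$, which gives the inequalities at the ends of $I$.

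Put $\delta=\frac14\min I$. The first bound in (ii) follows from the nondegenerate minimum, compactness and linear growth. For the second, completing the square gives
$$d\Gamma(|k|-k_3)-A_3\ge-4\gamma^2/b .$$
Hence $\ell-\ell_b\ge-4\gamma^2/b-3\gamma^2\ge-Cn^{-3/2}$, while $\delta$ has order $n^{-1}$. □

### 4.3 Adding soft modes

Fix a family as in Proposition 4.2, and call its modes the *core*. Let $b_0$ be the smallest solution of $z(b)=z_*$. Let the $\mu_i$ be taken at $b_0$, and apply Proposition 4.1 with $\mu=\mu_2/\mu_1$. For $b<b_0$ define
$$\kappa=\frac{z_*-z(b)}p>0,\qquad\text{so that}\qquad z_*\mathbf n_3=\xi_b+\kappa p\,\mathbf n_3 .$$
Below, "$\kappa\to0$" means $b\uparrow b_0$.

For each $u\in\mathcal U$, add a pair of *soft* modes $\pm k_u$ with weight $f_u$, where
$$k_u=\kappa u(-\sin\kappa\vartheta_u,\ 0,\ \cos\kappa\vartheta_u),\qquad f_u=\kappa g\alpha_u\sqrt{\mu_3/\mu_1},\qquad\vartheta_u=\sqrt{\mu_1\mu_3}\,\frac{us_u}{2\alpha_u}.\tag{4.10}$$
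These modes increase $\|f\|_*^2$ by $O(g^2)$, uniformly in $\kappa$.

**Proposition 4.5.** *Fix $g$ sufficiently small. If $b<b_0$ is close enough to $b_0$, then the Hamiltonians $H(P)$ of the enlarged mode systems form an $N$-crossing, and the family binds at $P$.*

#### 4.3.1 Proof of Proposition 4.5

Superscripts c and s refer to the core and the soft modes. Let $\Psi_b$ be the normalized ground state of $L^{\rm c}(\xi_b)$, chosen continuously in $b$. Put
$$Q=|\Psi_b\rangle\langle\Psi_b|,\qquad Q^\perp=1-Q,\qquad\Lambda=L^{\rm c}(\xi_b)-\ell_b,\qquad\Pi=\xi_b-P_{\rm f}^{\rm c}-A^{\rm c}.$$
By Proposition 4.2 (i) and (3.5), uniformly in $b$,
$$Q\Pi Q=0,\qquad\Lambda\ge cQ^\perp,\qquad\|\Pi Q\|\le C,\qquad\|\Pi Q^\perp\psi\|^2\le C\langle\psi|\Lambda\psi\rangle.\tag{4.11}$$
In view of (3.6), we study
$$\mathcal L(q)=\kappa^{-2}\big\{L(z_*\mathbf n_3-q)+|q|-q_3-\ell_b\big\},$$
where $L$ belongs to the enlarged system. Let
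$$Y=d\Gamma^{\rm s}(|k|-k_3)+|q|-q_3,\qquad Z=d\Gamma^{\rm s}(|k|)+|q| .$$

**Lemma 4.6.** *For small $g$ and $\kappa$, and for all $\tau$ and $q$,*
$$\mathcal L(q)+1\ge c\big\{1+\kappa^{-1}Z+\kappa^{-2}(Y+Q^\perp)\big\}.$$

*Proof.* Put $\zeta=\kappa p\,\mathbf n_3-q-P_{\rm f}^{\rm s}$ and
$$T=L^{\rm c}(\xi_b+\zeta)-\ell_b+Y+\kappa^2,\qquad R=Q^\perp\Pi Q^\perp+\zeta .$$
We claim that, with constants independent of $g$,
$$T\ge c(\kappa^2+\kappa Z+Y+Q^\perp),\qquad\|R\psi\|^2\le C\langle\psi|T\psi\rangle.\tag{4.12}$$
These operators preserve the soft occupation numbers, so we may treat $\zeta,Y,Z$ as numbers. They satisfy $\zeta_3=\kappa p+Y-Z$ and $0\le Y\le2Z$. In particular,
$$\kappa Z\le2\kappa^2+Y+\min(|\zeta|^2,|\zeta|).\tag{4.13}$$

*Case $|\zeta|\le\delta$.* The operator $L^{\rm c}(\xi_b+\zeta)-\ell_b=\Lambda+\zeta\cdot\Pi+\zeta^2/2$ is at least $c\zeta^2$ by Proposition 4.2 (ii). It is at least $\Lambda/2-C\zeta^2$ by (4.11). A convex combination bounds it below by $c'(\Lambda+\zeta^2)$. Together with (4.11) and (4.13), this gives (4.12).

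*Case $|\zeta|>\delta$.* If $\zeta_3\le\delta$, then $T\ge c|\zeta|+Y+\kappa^2$. If $\zeta_3>\delta$, then $Y/2\ge Y-Z\ge\delta/2$ for small $\kappa$, so $Z\le Y$ and $T\ge Y/2+\kappa^2$. In both situations $T$ is bounded below by a positive constant, and the first bound follows. The second holds because $R-(\Pi+\zeta)$ is bounded and $(\Pi+\zeta)^2\le2T+C$.

Now
$$\kappa^2(\mathcal L(q)+1)=T-\tfrac12\sum_i\{A_i^{\rm s},\Pi_i+\zeta_i\}+\tfrac12(A^{\rm s})^2-A_3^{\rm s}.$$
Since $Z\ge c\kappa\mathcal N^{\rm s}$, formulas (4.10) and (4.12) give
$$\|A^{\rm s}\psi\|\le Cg\|T^{1/2}\psi\|,\qquad\|A_3^{\rm s}\psi\|\le Cg\kappa\|T^{1/2}\psi\|.$$
Writing $\Pi+\zeta=R+Q^\perp\Pi Q+Q\Pi Q^\perp$, we bound the anticommutator term by $\|A^{\rm s}\psi\|(\|R\psi\|+C\|Q^\perp\psi\|)$. So all terms after $T$ are bounded by $CgT$ as forms. Take $Cg\le\frac12$. □

Identify the Fock space of Section 4.1 with that of the forward soft modes $k_u$. Let $J\chi=\Psi_{b_0}\otimes\chi$, with the backward soft modes in their vacuum.

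**Lemma 4.7.** *Suppose that, along a sequence $\kappa\to0$, the parameter $\tau$ converges, $q/\kappa\to t\mathbf n_3$, and $(|q|-q_3)/\kappa^2\to t'$. Then*
$$(\mathcal L(q)+2)^{-1}\to J(h_\infty+2)^{-1}J^*\quad\text{in norm},\qquad h_\infty=\mu_3h(p-t)+C_1+t',$$
*where $C_1=\frac12\mu_3g^2(1+\mu)\sum_u\alpha_u^2$.*

*Proof.* Put $\Xi=(\zeta-A^{\rm s})/\kappa$ and $V=\Xi\cdot\Pi$. Let $\kappa Y_-$ be the contribution of the backward soft modes to $Y$. Then
$$\kappa^2\mathcal L(q)=\Lambda+\kappa(V+Y_-)+\kappa^2W,\qquad W=\tfrac12\Xi^2+\kappa^{-2}(Y-\kappa Y_--A_3^{\rm s}).$$
By (4.10), the operators $\Xi$, $Y_-$ and $W$ converge on soft finite particle vectors. Let $Q_-$ project onto the backward soft vacuum, and let $G=\Lambda^{-1}Q^\perp$. Define, on the soft Fock space,
$$\tilde h=W-\sum_{i,j}\langle\Pi_i\Psi_b|G\Pi_j\Psi_b\rangle\,\Xi_i\Xi_j .$$
The matrix $\delta_{ij}-2\langle\Pi_i\Psi_b|G\Pi_j\Psi_b\rangle$ is the Hessian in Proposition 4.2 (i). Hence (4.10) gives $Q_-\tilde h\chi\to h_\infty\chi$ for every forward finite particle vector $\chi$. The constant $C_1$ is the vacuum expectation of the backward part of the quadratic term.

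For such a $\chi$, set
$$\psi_0=\Psi_b\otimes\chi,\qquad\psi_1=-GV\psi_0-\Psi_b\otimes Y_-^{-1}(1-Q_-)\tilde h\chi,\qquad\psi_2=-G(V+Y_-)\psi_1 .$$
These vectors contain boundedly many soft photons. The operators $\Pi G$ and $Y_-^{-1}(1-Q_-)$ are uniformly bounded. Using $QVQ=0$ and $Y_-\psi_0=0$, we obtain
$$\mathcal L(q)(\psi_0+\kappa\psi_1+\kappa^2\psi_2)=\Psi_b\otimes Q_-\tilde h\chi+O(\kappa)\to Jh_\infty\chi .$$
The vectors $\chi$ form a core, and $\mathcal L(q)\ge-1$. It follows that $h_\infty\ge-1$ and
$$(\mathcal L(q)+2)^{-1}J\to J(h_\infty+2)^{-1}\quad\text{strongly}.\tag{4.14}$$

Let $x_\kappa$ be a bounded sequence converging weakly to $x$. By Lemma 4.6, the sequence $(\mathcal L(q)+2)^{-1}x_\kappa$ is precompact, and its limit points lie in $\mathrm{ran}\,J$. Taking inner products with (4.14) identifies every limit point as $J(h_\infty+2)^{-1}J^*x$. Since $(h_\infty+2)^{-1}$ is compact, norm convergence follows. □

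*Proof of Proposition 4.5.* Lemma 4.7 with $q=0$ gives convergence uniformly in $\tau$. The crossing property follows from Proposition 4.1 (i) and Lemma 2.2 (iii).

Fix $0<t_0<\min(1,\mu_3c_*)$. Suppose that, along a sequence $\kappa\to0$, there are $\tau$ and $|q|\ge\kappa t_0$ with
$$\inf\mathrm{spec}\,\mathcal L(q)-\inf\mathrm{spec}\,\mathcal L(0)\le t_0^2 .$$
By Lemma 4.6, both $|q|/\kappa$ and $(|q|-q_3)/\kappa^2$ are bounded. A subsequence therefore satisfies the hypotheses of Lemma 4.7, with $t\ge t_0$ and $t'\ge0$. In the limit,
$$\mu_3\big(\mathcal E(p-t)-\mathcal E(p)\big)\le t_0^2,$$
which contradicts Proposition 4.1 (ii). By (3.6), Lemma 3.3 applies with $q_0=\kappa t_0$. □

### 4.4 Completion of the proof of Theorem 1.3

Fix a family as in Proposition 4.5 with $\|f\|_*<\varepsilon/2$. Denote its momenta by $k_j(\tau)$ and its weights by $f_j$, $j\in\mathcal J$. The momenta are distinct and nonzero.

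Let $\mathbb B$ be the unit ball, and let $\Theta\in C_c^\infty(\mathbb B)$ be even and nonnegative with $\int\Theta^2=1$. For small $\rho>0$, define
$$f(k)=\sum_jf_j\,\rho^{-3/2}\,\Theta\Big(\frac{k-k_j(\tau)}\rho\Big),\qquad\hat\varphi=\sqrt{2\omega}\,f.\tag{4.15}$$
This form factor is even, nonnegative, smooth and compactly supported away from $0$. It satisfies $\|f\|_*<\varepsilon$ for small $\rho$ and $m$.

*Photons inside the balls.* Let $H_{\rho,m}$ be the Hamiltonian of the photon system on the disjoint balls $k_j+\rho\mathbb B$. By scaling, we realize it on the fixed space $\mathcal J\times\mathbb B$, with momentum $k_j+\rho x$ and coupling function $f_j\Theta(x)$. By Lemma 3.1, it is norm resolvent continuous in all parameters, up to and including $\rho=m=0$.

At $\rho=m=0$, photons with wave function orthogonal to $\Theta$ do not couple to $A$. So $H_{0,0}(P')$ is a direct sum of the mode Hamiltonian $H(P')$ and of operators
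$$H(P'-q)+Z,\qquad Z\ge\max\big(|q|,\ \min_j|k_j|\big).$$
By (3.3), the family $H_{0,0}$ binds at $P$, and at $P'=P$ the additional summands lie above the ground state energy by a fixed amount. After shrinking $O$ as in Lemma 2.2 (ii), $H_{0,0}(P)$ is an $N$-crossing.

Both properties persist for small $\rho$ and $m$. For the crossing, this is Lemma 2.2 (iii). For binding, use Lemmas 3.1 and 3.3; only a bounded set of $q$ matters because $E\ge0$. Fix such a $\rho>0$ and a corresponding range $0\le m\le m_0$.

*Photons outside the balls.* Factorize $\mathfrak F$ into the Fock spaces over the balls and over their complement. The full Hamiltonian (1.1) is the direct sum of $H_{\rho,m}(P)$ and, for $l\ge1$, of direct integrals of the operators
$$H_{\rho,m}(P-q_1-\dots-q_l)+Z,\qquad Z=\sum_{i=1}^l\omega(q_i).$$
By (3.3), each of these is at least $\inf\mathrm{spec}\,H_{\rho,m}(P)+c\min(Z,1)$. Since $Z>0$ almost everywhere, $H(P)$ and $H_{\rho,m}(P)$ have the same ground state energy and the same ground states. Lemma 2.2 (i) provides a $\tau$ for which the multiplicity is exactly $N$.

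*Positive photon mass.* If $m>0$, then $Z\ge m$, so the eigenvalue is isolated. After shrinking $O$ once more, the full Hamiltonians $H(P)$ on $\mathfrak F$ form an $N$-crossing. By Lemmas 3.1 and 2.2 (iii), this remains true when $\hat\varphi$ is replaced by $\hat\varphi+te^{-k^2}$ with $t>0$ small. Lemma 2.2 (i) then gives an everywhere positive Schwartz form factor with an isolated ground state of multiplicity $N$. □

## A Uniqueness below the Cherenkov threshold

We derive Theorem 1.1 (ii) by the pull-through argument of [10]. Let $r=1-|P|>0$, and let $C$ depend only on $P$.

The vacuum gives $E(P)\le P^2/2+C\|f\|_*^2$. From $\frac12\Pi^2\ge P\cdot\Pi-P^2/2$, with $\Pi=P-q-P_{\rm f}-A$, we get
$$H(P-q)\ge\tfrac12P^2-P\cdot q+d\Gamma(\omega-P\cdot k)-P\cdot A\ge\tfrac12P^2-|P||q|-C\|f\|_*^2 .$$
For small $\|f\|_*$, it follows that $E(P-q)+|q|-E(P)\ge r|q|-r^2/4$. Combining this with (3.4) for $q_0=r$ gives
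$$E(P-k)+\omega(k)-E(P)\ge r\,\omega(k)/4\qquad\text{for all }k.$$

For a normalized ground state $\psi$, the pull-through formula reads
$$a(k,\lambda)\psi=f(k)\big(H(P-k)+\omega(k)-E(P)\big)^{-1}e(k,\lambda)\cdot(P-P_{\rm f}-A)\psi .$$
Hence $\langle\psi|\mathcal N\psi\rangle\le32\,r^{-2}E(P)\|f\|_*^2$, which is less than $1$ for small $\|f\|_*$. No ground state is then orthogonal to $\Omega$, so the ground space has dimension at most one. □

## References

[1] Y. Colin de Verdière, Sur la multiplicité de la première valeur propre non nulle du Laplacien, Comment. Math. Helv. 61 (1986), 254–270.

[2] Y. Colin de Verdière, Sur une hypothèse de transversalité d'Arnold, Comment. Math. Helv. 63 (1988), 184–193.

[3] J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, Commun. Math. Phys. 34 (1973), 251–270.

[4] W. De Roeck, J. Fröhlich, A. Pizzo, Absence of embedded mass shells: Cerenkov radiation and quantum friction, Ann. Henri Poincaré 11 (2010); arXiv:1001.0688.

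[5] L. Erdős, Spectral shift and multiplicity of the first eigenvalue of the magnetic Schrödinger operator in two dimensions, Ann. Inst. Fourier 52 (2002), 1833–1874.

[6] W. G. Faris, Invariant cones and uniqueness of the ground state for fermion systems, J. Math. Phys. 13 (1972), 1285–1290.

[7] J. Fröhlich, On the infrared problem in a model of scalar electrons and massless, scalar bosons, Ann. Inst. H. Poincaré A 19 (1973), 1–103.

[8] J. Fröhlich, Existence of dressed one electron states in a class of persistent models, Fortschr. Phys. 22 (1974), 159–198.

[9] F. Hiroshima, Fiber Hamiltonians in non-relativistic quantum electrodynamics, J. Funct. Anal. 252 (2007), 314–355; arXiv:math-ph/0607014.

[10] F. Hiroshima, H. Spohn, Ground state degeneracy of the Pauli–Fierz Hamiltonian with spin, Adv. Theor. Math. Phys. 5 (2001), 1091–1104; arXiv:math-ph/0205018.

[11] T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

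[12] M. Loss, T. Miyao, H. Spohn, Lowest energy states in nonrelativistic QED: atoms and ions in motion, J. Funct. Anal. 243 (2007), 353–393; arXiv:math-ph/0605005.

[13] R. Oliveira, B. M. Terhal, The complexity of quantum spin systems on a two-dimensional square lattice, Quantum Inf. Comput. 8 (2008), 900–924.
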